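\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cK{\mathcal K}
\def\cF{\mathcal F}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\bs{\mathbf s}
\def\bb{\mathbf b}
\def\E{\mathsf E}
\def\oW{\overline W}
\def\tH{\widetilde H}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\begin{center}
{\Large\bf Integral weight filtration with coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
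\end{center}

\begin{abstract}
Let $\cL$ be an integral admissible variation of mixed Hodge structures on a complex manifold $U$, and let $j:U\to X$ be a normal crossing or toroidal compactification. We construct a weight filtration, defined over $\Z$, on a combinatorial complex computing $Rj_*\cL$. The local monodromy need not be unipotent. The filtration is functorial and multiplicative on cochains, and its spectral sequence is invariant under modifications of $X$ from $E_2$ on. Over $\Q$ it gives the weights of Kashiwara and Saito, and for constant coefficients it gives those of Gillet and Soul\'e. In particular the torsion classes of $H^*(U,\cL)$ acquire canonical weights.

\medskip
\noindent{\bf Mathematics Subject Classification (2020)}: 32S35 (primary), 14D07, 14C30 (secondary).
\end{abstract}

\section{Introduction}

This article concerns the weights of the cohomology $H^*(U,\cL)$ of a variation of Hodge structures defined over $\Z$, torsion included. Let $j:U\to X$ be a compactification by a normal crossing divisor (NCD). Deligne's weight filtration on $Rj_*\Q$ \cite{De} has been extended in two directions.

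Kashiwara \cite{Ka} and Saito \cite{Sa} allow coefficients in a variation, and filter $Rj_*\cL_\Q$ by perverse subsheaves. El Zein's paper \cite{EZ}, our starting point, sets out to exhibit this filtration on a combinatorial logarithmic complex and to show that it is defined over $\Q$. Gillet and Soul\'e \cite{GS}, and Guill\'en and Navarro Aznar \cite{GN}, keep the coefficients constant and work over $\Z$. Their spectral sequence need not degenerate, but from $E_2$ on it is an invariant of $U$.

We construct a common extension of the two theories.

\smallskip
\noindent{\bf Hypothesis.} {\it $X$ is a compact complex space and $j:U\to X$ is a toroidal embedding without self-intersection. For instance, $X$ is smooth and $Y=X-U$ is a NCD with smooth components. $\cL$ is a local system of free $\Z$-modules of finite rank on $U$, and $\cL_\Q$ underlies a graded polarizable admissible variation of mixed Hodge structures.}

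\smallskip
\noindent Every polarizable variation of pure Hodge structures is admissible. We assume neither that $X$ is K\"ahler nor that the local monodromy is unipotent.

\begin{thm}\label{t1}
There is a complex of torsion-free sheaves $\Omega\cL\cong Rj_*\cL$ on $X$, with an increasing filtration $\cW$, such that:

i) Each $\cW_r$ has constructible cohomology. It is zero for $r$ below the lowest weight of $\cL$, and quasi-isomorphic to $\Omega\cL$ for large $r$.

ii) $(\Omega\cL,\cW)$ is strictly functorial for morphisms of variations and for holomorphic maps of pairs $(X',U')\to(X,U)$.

iii) The cup product is given by associative pairings $\cW_a\Omega\cL\otimes\cW_b\Omega\cL'\to\cW_{a+b}\Omega(\cL\otimes\cL')$.
\end{thm}

\noindent{\bf Notation.} {\it The weight spectral sequence and the weight filtration on cohomology are}
\[
E_1^{-r,k+r}=\mathbb H^k(X,\Gr^{\cW}_r)\Rightarrow H^k(U,\cL),\qquad
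W_{k+r}H^k(U,\cL)=\im\,\mathbb H^k(X,\cW_r).
\]
The main result is the following.

\begin{thm}\label{t2}
Let $f:X'\to X$ be a morphism of toroidal compactifications of $U$. Then $f^*$ is an isomorphism of weight spectral sequences from $E_2$ on. More precisely, it is a filtered quasi-isomorphism on the d\'ecalage of $R\Gamma(\Omega\cL,\cW)$. The same holds after tensoring $\Omega\cL$ with any abelian group.

In particular, for a smooth algebraic variety $U$, the terms $E_p$ with $p\ge2$ and the filtration $W$ on $H^*(U,\cL)$ depend only on $(U,\cL)$, and are functorial for all algebraic maps.
\end{thm}

The next two theorems identify these invariants in the cases known before.

\begin{thm}\label{t3}
Let $X$ be smooth and $Y$ a NCD.

i) Each $\Gr^{\cW}_r\otimes\Q$ is a direct sum of shifted intermediate extensions of semisimple local systems on the strata.

ii) In the filtered derived category, $(\Omega\cL,\cW)\otimes\Q$ is the direct sum of $Rj_*\cL_\Q$, with the filtration of Kashiwara and Saito, and of an object $N$ whose maps $N_r\to N_{r+1}$ are zero.

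Hence, if $X$ is algebraic or K\"ahler, $W\otimes\Q$ is the weight filtration of the mixed Hodge structure on $H^*(U,\cL_\Q)$, and the differentials $d_p$ with $p\geq 2$ have finite image.
\end{thm}

\begin{thm}\label{t4}
i) If $\cL=\Z$, $X$ is smooth and $Y$ is a NCD, the spectral sequence agrees from $E_2$ on with that of the canonical filtration of $Rj_*\Z$, that is, with the integral weight spectral sequence of \cite{GS,GN,CG}.

ii) If $p:U'\to U$ is a finite \'etale covering and $\cL'$ is a variation on $U'$, the isomorphism $H^*(U,p_*\cL')=H^*(U',\cL')$ identifies the weight filtrations, and the spectral sequences from $E_2$ on.
\end{thm}

By Theorem \ref{t4}, traces along finite \'etale maps preserve weights. So Hecke operators act on the integral weight spectral sequence of a Shimura variety with coefficients in an automorphic lattice. The filtration is not the inverse image of the rational one: on modular curves there are torsion classes of a weight which does not occur rationally (Example \ref{ex}). We do not treat singular $U$ or nearby cycles.

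\smallskip
\noindent{\it Earlier work.} For constant coefficients, integral weights were extended to analytic spaces by Cirici and Guill\'en \cite{CG}. Bondarko's weight structures \cite{Bo,BI} give them for coefficients which are integral motives, but a variation does not come with a motive. The integral mixed Hodge modules of \cite{RT} take their weights from the rational theory. Products in the rational theory are discussed in \cite{Le}.

We take the rational theory from \cite{Ka,Sa} and use no result of \cite{EZ}, because the graded pieces in \cite[Theorem 1(v)]{EZ} are not correct in general. Pull back a rank two unipotent variation with $N\neq0$ to a bidisc by $z_1z_2$. The Euler characteristic of the stalk at the origin is $0$ for $Rj_*\cL$ and for $j_{!*}\cL$, and $-1$ for each of the two constituents on the axes. So the punctual constituent has multiplicity $2$, whereas that formula gives $\dim L/NL=1$.

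\smallskip
\noindent{\it The filtration.} We keep the idea of Kashiwara and Kawai \cite{KK} and of \cite{EZ}, which is to sum over chains of strata and to intersect monodromy filtrations along each chain. We give up perversity of the steps $\cW_r$. Each stratum defines a filtration of integral cochains, combining its monodromy filtration with the Hochschild--Serre filtration of its local fundamental group. These filtrations are shifted according to the position of the stratum in the chain. As a result, the weights on a closed stratum are determined by those on its boundary, a principle familiar from boundary motives \cite{Wi}. This allows us to prove Theorem \ref{t2} by induction on strata, without any semisimplicity.

The local filtrations are defined in \S2 and the weight filtration in \S3. Theorem \ref{t2} is proved in \S4 and Theorem \ref{t3} in \S5.

\section{Local filtrations attached to $\cL$}

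\subsection{Preliminaries}

We refer to \cite{KKMS} for toroidal embeddings, and may suppose $U$ connected. Let $S$ index the strata $Y_s^*$, with closures $Y_s$. Put $s\le t$ when $Y_t\subset Y_s$. The least element $0$ corresponds to $U$.

A point $x\in Y_t^*$ has a basis of {\it small} neighbourhoods $V$: products of a polydisc with the set where the non-constant generating monomials of an affine toric variety have small modulus. The universal cover $\widetilde V$ of $V\cap U$ is contractible, and its group is a lattice $\Lambda_x$. This lattice carries a cone $\sigma_t$ with faces $\sigma_s$, $s\le t$. Let $\Lambda_s$ be the saturated sublattice spanned by $\sigma_s$, and $|s|$ its rank.

The group $\Lambda_x$ acts quasi-unipotently on $L=\Gamma(\widetilde V,\cL)$. Let $N_\lambda$ be the logarithm of the unipotent part of $\lambda$. For $\lambda$ in the relative interior of $\sigma_s$, the monodromy filtration of $N_\lambda$ relative to the weight filtration of $L_\Q$ exists and is independent of $\lambda$ \cite{CK,Ka}. (For a singular cone, pull back by the monomial map defined by its generators.) We denote by $M^s$ its intersection with $L$. It is stable under $\Lambda_x$, functorial and multiplicative.

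A holomorphic map of pairs $f:(X',U')\to(X,U)$ pulls boundary monomials back to monomials times units. So it sends a stratum $s'$ into a stratum $\phi(s')$, and the relative interior of $\sigma_{s'}$ into that of $\sigma_{\phi(s')}$. The map $\phi:S'\to S$ is increasing, and $M^{s'}=M^{\phi(s')}$.

\subsection{Filtrations on integral cochains}

For $V\subset X$ open, let $C(V)$ be the complex of normalized cochains of the fundamental groupoid of $V\cap U$ with values in $\cL$. Let $\cK$ be the associated complex of sheaves on $X$. For $V$ small, $C^q(V)$ consists of the equivariant maps $c:\widetilde V^{q+1}\to L$, not necessarily continuous, which vanish when two consecutive arguments are equal.

For $v=(v_0,\dots,v_q)$, let $e_s(v)$ be the number of indices $k$ with $v_k\in v_{k-1}+\Lambda_s$. Put
\begin{equation}\label{G}
P^s_a=\{c:\ c(v)\in M^s_{a-e_s(v)}\text{ for all }v\},\qquad G^s_a=\{c\in P^s_a:\ dc\in P^s_a\}.
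\end{equation}
These conditions persist at nearby points of $Y_s$. We impose them along $Y_s$ and impose nothing elsewhere. This defines an exhaustive filtration $G^s$ of $\cK$ by subcomplexes. The number $e_s$ is additive when a tuple is cut at a vertex, and does not decrease under maps of pairs. Hence
\begin{equation}\label{fun}
G^s_a\smile G^s_b\subset G^s_{a+b},\qquad f^*G^{\phi(s')}_a\subset G^{s'}_a .
\end{equation}
Any function $V\cap U\to\Z$, viewed as a $0$-cochain with constant coefficients, lies in all the $G^s_0$.

\begin{lem}\label{kos}
Let $\epsilon_1,\dots,\epsilon_n$ be a basis of $\Lambda_x$, acting on $L$ by $T_1,\dots,T_n$. Let $K(L)=\bigoplus_JL\,\epsilon_J^*$ be the Koszul complex of the $T_i-1$. Whenever $\Lambda_s$ is spanned by the $\epsilon_i$ with $i$ in a subset $I_s$, put
\[
P^s_aK(L)=\bigoplus_JM^s_{a-|J\cap I_s|}\,\epsilon_J^* .
\]
There is a homotopy equivalence $C(V)\to K(L)$ whose maps and homotopies preserve all these $P^s_a$, and hence all these $G^s_a$.
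\end{lem}

\begin{proof}
Let $F$ be the normalized chain complex spanned by the tuples $v$, and $F'$ the cellular chain complex of $\R^n$ cut into unit cubes. Their equivariant duals with values in $L$ are $C(V)$ and $K(L)$. For a cube with set of directions $J$, put $e_s=|J\cap I_s|$. It suffices to find equivariant maps and homotopies which never decrease $e_s$.

Choose equivariant maps $\Lambda_x\to\widetilde V\xrightarrow{\rho}\Lambda_x$ whose composite is the identity. Let $\alpha:F'\to F$ be the standard triangulation of cubes. Let $\beta:F\to F'$ be $\rho$, followed by the Alexander--Whitney map, followed in each coordinate by the map sending a pair to the segment joining its entries and longer tuples to zero. Thus $\beta(v)$ is a sum, over $i_1<\dots<i_q$, of boxes whose side in the direction $i_k$ is the $i_k$-th coordinate of $\rho(v_k)-\rho(v_{k-1})$. If this difference lies in $\Lambda_s$, the box vanishes unless $i_k\in I_s$. So neither $\alpha$ nor $\beta$ decreases $e_s$.

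We have $\beta\alpha=1$. Writing $*$ for juxtaposition, the map
\[
h(v)=\sum_k(-1)^k(v_0,\dots,v_k)*\alpha\beta(v_k,\dots,v_q)
\]
satisfies $dh+hd=\alpha\beta-1$ and does not decrease $e_s$.
\end{proof}

The proof applies to any coordinate sublattices, any stable filtrations of $L$, and any non-empty free $\Lambda_x$-set in place of $\widetilde V$. A chain of saturated sublattices always has an adapted basis. So an intersection $\bigcap G^s_{a_s}$ over a chain is computed, at every point of $V\cap Y_t^*$, by the corresponding intersection in $K(L)$.

Now let $\pi:X'\to X$ be the modification given by a finite rational subdivision of the cones, and let $\cK'$ be the complex on $X'$. For $s'\in S'$ we have $\Lambda_{s'}\subset\Lambda_{\phi(s')}$. Formula \eqref{G}, for this sublattice and the filtration $M^{\phi(s')}$, defines along $Y_{\phi(s')}$ a filtration $G^{s'}\supset G^{\phi(s')}$ of $\cK$ itself.

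\begin{lem}\label{push}
Let $\cF\subset\cK$ and $\cF'\subset\cK'$ be the intersections $\bigcap_{b\in\bb}G^b_{a_b}$, for a chain $\bb\subset S'$.

i) If $t\ge b$ for all $b\in\bb$, then $\cF'|Y'_t$ is the derived direct image of its restriction to $Y'^*_t$.

ii) The map $\cF\to R\pi_*\cF'$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Take $t$ as in i), a point $x\in Y_{\phi(t)}$ and a small neighbourhood $V$. Then $O=\pi^{-1}(V)\cap Y'^*_t$ is the product of a compact torus and a convex set, with fundamental group $\Gamma=\Lambda_x/\Lambda_t$. Let $A$ be the complex of $\Lambda_t$-equivariant cochains on $\widetilde V$ satisfying the conditions that define $\cF$. It maps $\Gamma$-equivariantly to the sections of $\cF'$ on the universal cover of $O$. By Lemma \ref{kos} it maps quasi-isomorphically to every stalk. So $\mathbb H^*(O,\cF')$ is the hypercohomology of $\Gamma$ with values in $A$.

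Multiplying by characteristic functions of points decomposes $A^q$ into a product indexed by $\widetilde V/\Lambda_t$, and $\Gamma$ permutes the factors freely. Hence $A^q$ is coinduced, and $A^\Gamma\cong R\Gamma(O,\cF')$. As $V$ shrinks, $A^\Gamma$ tends to $\cF_x$. Thus $\cF|Y_{\phi(t)}$ is the derived direct image of $\cF'|Y'^*_t$.

Applied to the identity of $X'$, this gives i). It follows that $\cF|Y_{\phi(t)}\cong R\pi_*(\cF'|Y'_t)$. For $t=0$ this is ii) for the empty chain. In general take $t=\max\bb$. Dropping the condition at $t$ changes $\cF$ and $\cF'$ only along $Y_{\phi(t)}$ and $Y'_t$, so ii) follows by induction on the length of $\bb$.
\end{proof}

In particular $\cK\cong Rj_*\cL$. Conditions of the form ``$c$ has values in $M^b_a$ along $Y_b$'' may be added in both lemmas, since they correspond to the zero sublattice.

\section{Construction of the weight filtration}

\subsection{Complexes indexed by an ordered set}

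Let $T$ be a finite ordered set, and $\cK$ a complex with exhaustive filtrations $G^s$, $s\in T$. Let $Q(T)$ be the set of $u\in[0,1]^T$ with $\max u=1$ whose support is a chain. It is a cubical subdivision of the nerve of $T$. Its cells are the pairs $(B,D)$, where $B=\{u=1\}$ and $D=\{0<u<1\}$. We filter the cellular cochain complex $C^*(Q(T))\otimes\cK$ by
\begin{equation}\label{W}
W(T)_r=\bigoplus_{(B,D)}\Big(\bigcap_{s\in B}G^s_{r+d(s)}\Big)[-|D|],\qquad d(s)=\#\{t\in D:\ t<s\}.
\end{equation}
Passing to a coface enlarges $D$ and can only shrink $B$, so these are subcomplexes.

For $s\in T$ put $W^s=W(T_{\ge s})$ and $H^s=W(T_{>s})$. The cells of $Q(T_{\ge s})$ with $s\in B$ form a cone over $Q(T_{>s})$, whose base consists of the cells with $|B|\ge2$. Let $\oW^s$ be the quotient of $W^s$ formed by this cone. Let $\tH^s$ be the same complex with the condition $G^s$ omitted. Then $\tH^s$ is the inverse image of the filtration $H^s$ under restriction to the base, and
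\begin{equation}\label{diag}
\oW^s_r(\cK)=\tH^s_r(G^s_r\cK).
\end{equation}
Here and below, subcomplexes of $\cK$ carry the induced filtrations.

\begin{defn}
The {\it weight filtration} $(\Omega\cL,\cW)$ is $\oW^0$, for $T=S$ and the filtrations \eqref{G}.
\end{defn}

\begin{proof}[Proof of Theorem \ref{t1}]
The cone is contractible, so $\Omega\cL\cong\cK$, and i) follows from Lemma \ref{kos}.

An increasing map $\phi$ acts on $Q$ by taking the maximum of $u$ on each fibre. On cellular chains it sends $(B,D)$ to $(\phi B,\phi D)$ if $\phi$ is injective on $D$ and $\phi B\cap\phi D=\emptyset$, and to zero otherwise. In the first case $d(\phi s)=d(s)$ for $s\in B$. Together with \eqref{fun} this gives ii).

The cubical cup product is
\[
(xy)(B,D)=\sum_{D=D'\sqcup D''}\pm\,x(B,D')\smile y(B\cup D',D'').
\]
Since $d(s)=d'(s)+d''(s)$, \eqref{fun} gives iii).
\end{proof}

\noindent{\it Locality.} Suppose that $T'\subset T$ contains $s$ and is closed downwards, and that $G^t_a=\cK$ for all $a$ when $t\notin T'$. Then restriction from $T$ to $T'$ is a filtered quasi-isomorphism on $\oW^s$ and on $\tH^s$. Indeed, the cells with a given part in $T'$ carry the same conditions, and their remaining parts form a cone.

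So the stalk of $\cW$ at $x\in Y_t^*$ can be computed with $S_{\le t}$. For a NCD with components $Y_i$, $i\in I$, we may therefore replace $S$ by the set of all subsets $K\subset I$, imposing $G^K$ along $Y_K=\bigcap_{i\in K}Y_i$.

\begin{proof}[Proof of Theorem \ref{t4} ii)]
The normalization $X'$ of $X$ in $U'$ is toroidal. We show that the natural map $\Omega(p_*\cL')\to p_*\Omega\cL'$ is a filtered quasi-isomorphism. Near $x$, the system $p_*\cL'$ is a sum over the points $x'$ above $x$. The summand for $x'$, with its filtrations $M^s$, is coinduced from the subgroup of finite index $\Lambda'=\Lambda_{x'}$ of $\Lambda_x$. The closed strata through $x'$ correspond bijectively to those through $x$.

By locality it suffices to compare intersections over a chain. Both complexes consist of the $\Lambda'$-equivariant cochains $\widetilde V^{q+1}\to L'$. In one, $e_s$ counts steps in $\Lambda_s$, and in the other it counts steps in $\Lambda_s\cap\Lambda'$. Take a basis of $\Lambda'$ adapted to the chain. Let $\rho$ be an equivariant map $\widetilde V\to\Lambda_x\subset\Lambda'\otimes\Q$ followed by the integral part in each coordinate. It sends $\Lambda_s$-orbits into $(\Lambda_s\cap\Lambda')$-orbits. So the proof of Lemma \ref{kos} identifies both complexes, by the same map, with the same subcomplex of $K(L')$.
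\end{proof}

\begin{exa}\label{ex}
Let $X$ be a curve and $\cL$ pure of weight $m$. For $r\ge m$, the stalk of $\cW_r$ at a puncture is
\[
\{v\in M_r:\ (T-1)v\in M_{r-1}\}\xrightarrow{T-1}M_{r-1}.
\]
Hence, for $w>m$, $W_wH^1(U,\cL)$ is the kernel of restriction to $\bigoplus_{x\in Y}L/(M_{w-2}+(T-1)L)$.

Take the modular curve of prime level $\Gamma(p)$ and $L=\mathrm{Sym}^k(\Z\xi\oplus\Z\eta)$, with $2\le k<p$. At a cusp, $T\xi=\xi$ and $T\eta=\eta+p\xi$, and $\xi^{k-i}\eta^i$ has weight $2i$. The rational weights of $H^1$ are among $k+1$ and $2k+2$. Since $\cL/p$ is constant, the Bockstein map $\delta$ embeds $L/p$ in $H^1(U,\cL)$. The restriction of $\delta(v)$ to a cusp is $(T-1)v/p\in M_{2k-2}$, so $\delta(v)\in W_{2k}$. For $v=\eta^k$ the leading term is $k\xi\eta^{k-1}$, so $\delta(v)\notin W_{2k-1}$. As $L/p$ is irreducible under $SL_2(\mathbb F_p)$, it injects into $\Gr^W_{2k}H^1$. This graded piece is thus a non-zero finite group.
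\end{exa}

\subsection{Equivalences of filtered complexes}

We need a version of $E_2$-isomorphisms for sheaves; compare \cite{Bo,CG}. A {\it tower} is a sequence of complexes $\cdots\to C_r\xrightarrow{\theta}C_{r+1}\to\cdots$ of sheaves, or of diagrams of sheaves. Let $C_\infty$ be its colimit and $\Gr_rC$ the cone of $C_{r-1}\to C_r$. Put $C(n)_r=C_{r+n}$ and $\Sigma C=C(-1)[1]$.

For a finite complex of towers, $\bs(C^0\to C^1\to\cdots)$ denotes the total complex $\bigoplus_q\Sigma^{-q}C^q$. This is Deligne's diagonal filtration \cite{De}. For a diagram on a finite ordered set, $\holim$ means $\bs$ applied to the complex $q\mapsto\bigoplus_{t_0<\dots<t_q}C(t_q)$. The symbol $\fib$ denotes the ordinary homotopy fibre, with no shift of $r$.

\begin{defn}
In the derived category of towers, the morphisms $u$ with $\theta u=0$ form an ideal. An {\it equivalence}, written $\sim$, is a morphism which is invertible modulo this ideal.
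\end{defn}

We shall use three rules.

\smallskip
(a) A tower with $\theta=0$ is equivalent to zero.

\smallskip
(b) An additive functor $F$ preserves equivalences if $\theta_{FC}$ factors through $F(\theta_C)$. This applies to restriction, derived direct image, derived convolution with a fixed tower, $C\mapsto C_\infty$ and $C\mapsto\fib(C\to C_\infty)$. It also applies to the diagonal $r\mapsto C_{r,r}$ of a tower of $\Z$-indexed diagrams.

\smallskip
(c) Up to equivalence, $\bs$ and $\holim$ obey the usual rules for total complexes and homotopy limits. A short exact sequence whose graded pieces split in the derived category behaves as a distinguished triangle; in particular the five lemma applies to it.

\smallskip
To justify (c), recall that the d\'ecalage of a filtered complex $A$ of abelian groups is given by $(\Dec_wA)^k=\{x\in A^k_{w-k}:dx\in A_{w-k-1}\}$, so that
\begin{equation}\label{dec}
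H^k\Dec_wA=\im\,(H^kA_{w-k}\to H^kA_{w-k+1}).
\end{equation}
For a tower $P$, represent $r\mapsto R\Hom(P,C(r))$ by a filtered complex $A$ and put $h_P(C)=\Dec_0A$. By \eqref{dec}, $H^0h_P(C)$ is $\Hom(P,C)$ modulo the ideal. So $u$ is an equivalence exactly when all the $h_P(u)$ are quasi-isomorphisms. D\'ecalage turns $\bs$ into the ordinary total complex \cite[\S2]{CG}. It is exact on a short exact sequence when cocycles in the graded pieces of the quotient lift to cocycles. Applying the $h_P$ gives (c).

\smallskip
Our constructions are functors of $\cK$. Given a finite family $\bb$ of filtrations $G^b$, we may substitute for $\cK$ the diagram $a\mapsto\bigcap_{b\in\bb}G^b_{a_b}$, $a\in\Z^{\bb}$. If the result is an equivalence of towers of diagrams, we speak of an equivalence {\it over $\bb$}.

\begin{lem}\label{desc}
For an increasing map $\phi:T'\to T$, the restriction map $W(T')\to\holim_{t\in T}W(\phi^{-1}T_{\ge t})$ is an equivalence over any $\bb$.
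\end{lem}

\begin{proof}
Filter $W(T')$ according to the least element $u$ of $B\cup D$. The piece with index $u$ is $\bs(\oW^u\to H^u)$. A differential between different pieces adds a new least element to $D$. This raises every $d(s)$, so it is zero on $\Gr$. Thus
\begin{equation}\label{gr}
\Gr_rW(T')=\bigoplus_{u\in T'}\big(\Gr_r\oW^u\oplus\Gr_{r+1}H^u[-1]\big).
\end{equation}
Filter the target in the same way. Its piece with index $u$ is the homotopy limit of the constant diagram $\bs(\oW^u\to H^u)$ on the contractible set $T_{\le\phi(u)}$. We conclude by (c).
\end{proof}

All our towers $C$ have an augmentation $\cK\to C_\infty$, given by constant cochains. Let $\widetilde C_r$ be the homotopy fibre product of $\cK$ and $C_r$ over $C_\infty$. For $C=H^s$ this agrees with $\tH^s$ up to quasi-isomorphism. Put
\[
(\E_sC)_r=\widetilde C_r(G^s_r\cK).
\]
The next lemma recovers the weights on a closed stratum from those on its boundary.

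\begin{lem}\label{rec}
i) $W^s\to\oW^s$ is an equivalence over any $\bb$, and has a section compatible with the maps to $H^s$.

ii) The map $\E_sW^s\to\E_sH^s$ is an equivalence over any $\bb$. So is $\E_sW^t\to W^t$ whenever $G^t\subset G^s$, in particular for $t=s$.

iii) $\E_s$ turns an equivalence of augmented towers over $\bb\cup\{s\}$ into an equivalence over $\bb$.
\end{lem}

\begin{proof}
The retraction $u_s\mapsto1$ gives the section. The complement is $\bs(H^s\xrightarrow{1}H^s)\sim0$, which proves i). The tower $\widetilde C$ is an extension of the constant tower $\cK$ by $\fib(C\to C_\infty)$, and $\E_sC$ is a diagonal. So iii) follows from (b) and (c).

In ii) we may now replace $W$ by $\oW$. Both maps are then quasi-isomorphisms for each $r$. This follows from \eqref{diag}, from $\oW_\infty\cong\cK$, and from $\oW^t_r(G^s_r\cK)=\oW^t_r(\cK)$ when $G^t\subset G^s$.
\end{proof}

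\section{Independence of the compactification}

We prove that $\cW\to Rf_*\cW'$ is an equivalence for every $f$ as in Theorem \ref{t2}. Two kinds of modification have to be treated.

\subsection{Subdivisions}

\begin{prop}\label{tor}
If $\pi:X'\to X$ is given by a subdivision, $\cW\to R\pi_*\cW'$ is an equivalence.
\end{prop}

\begin{proof}
By Lemma \ref{push} we can work on $X$, with the filtrations $G^{s'}$ of $\cK$. We show, by descending induction on $s'\in S'$, that $\phi^*:W^s\to W^{s'}$ is an equivalence over every chain $\bb$ below $s'$, where $s=\phi(s')$. The case $s'=0$ is the proposition.

Put $H^\phi=\holim_{t'>s'}W^{\phi(t')}$. By induction and Lemma \ref{desc}, $H^\phi$ and $H^{s'}$ are equivalent over $\bb\cup\{s'\}$, compatibly with the maps from $W^s$. Since $G^s\subset G^{s'}$, Lemma \ref{rec} reduces us to proving that
\begin{equation}\label{goal}
\E_{s'}W^s\longrightarrow\E_{s'}H^\phi
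\end{equation}
is an equivalence over $\bb$. Let $k=|s|-|s'|$.

Suppose $k=0$. Then $G^{s'}=G^s$, and $\phi$ maps $S'_{>s'}$ to $S_{>s}$. For $t>s$, the set $\{t'>s':\phi(t')\le t\}$ is the link of a boundary cone in the subdivision of $\sigma_t$, so it is contractible. By cofinality $H^s\sim H^\phi$, and Lemma \ref{rec} applies.

Suppose $k\ge1$. The sets $S'_{>s'}$ and $S_{>s}$ are the sets of faces of polyhedral complexes, so their homotopy limits are computed by cellular cochains:
\[
\bs(W^s\to H^\phi)\sim\bigoplus_{t'\ge s'}\Sigma^{|s'|-|t'|}W^{\phi(t')},\qquad
\bs(W^s\to H^s)\sim\bigoplus_{t\ge s}\Sigma^{|s|-|t|}W^{t}.
\]
Fix $t\geq s$. Modulo the span of $\sigma_{s'}$, the relative interiors of the cones $t'\ge s'$ with $\phi(t')=t$ subdivide an open convex cone of dimension $|t|-|s'|$. Its cohomology with compact supports is $\Z$, in the top degree. Summing over the coherently oriented $t'$ with $|t'|=|t|$ therefore gives an equivalence
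\[
\bs(W^s\to H^\phi)\sim\Sigma^{-k}\bs(W^s\to H^s).
\]
Some $t'>s'$ has $\phi(t')=s$, and projection to this vertex is a retraction of $H^\phi$ onto $W^s$. Hence
\[
H^\phi=W^s\oplus R,\qquad R\sim\Sigma^{1-k}\bs(\oW^s\to H^s)
\]
over $\bb\cup\{s'\}$, and the augmentation lies in the first summand.

So \eqref{goal} is split, with complement $r\mapsto\fib(R_r\to R_\infty)(G^{s'}_r\cK)$. Up to equivalence and a shift in degree, this complement is $r\mapsto(\tH^s_{r+k}/\oW^s_{r+k-1})(G^{s'}_r\cK)$. By \eqref{diag} the latter is
\[
N_r=\tH^s_{r+k}(G^{s'}_r)\big/\tH^s_{r+k-1}(G^{s'}_r\cap G^s_{r+k-1}).
\]
The sublattices which occur on a given cell form a single chain
\[
\Lambda_b\subset\dots\subset\Lambda_{s'}\subset\Lambda_s\subset\Lambda_t\subset\cdots .
\]
In the Koszul complex of an adapted basis we have $P^{s'}_r\subset P^s_{r+k}$, hence $G^{s'}_r\subset G^s_{r+k}$. By Lemma \ref{kos} we may therefore replace the numerator of $N_r$ by the quasi-isomorphic subcomplex $\tH^s_{r+k}(G^{s'}_r\cap G^s_{r+k})$. This lies in the denominator of $N_{r+1}$. The new tower has $\theta=0$, and so $N\sim0$.
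\end{proof}

\subsection{A divisor without monodromy}

Let $D$ be a smooth divisor in a complex manifold. Let $\cT_0\subset\cT_1$ be the subcomplexes $G_0\subset G_1$ of \eqref{G} along $D$, for the constant system $\Z$ on the complement of $D$. By Lemma \ref{kos}, the tower $\cT=(\dots,0,\cT_0,\cT_1,\cT_1,\dots)$ represents the direct image of $\Z$ with its canonical filtration. The quotient $\cT_1/\cT_0$ is torsion-free and supported on $D$. For a filtered complex $C$, the convolution is
\[
(C\otimes\cT)_r=C_r\otimes\cT_0+C_{r-1}\otimes\cT_1 .
\]
It commutes with intersections of filtrations, since on stalks $\cT_0\subset\cT_1$ is in each degree a filtered colimit of split inclusions of free modules. The next lemma also holds after restriction to a closed subset.

\begin{lem}\label{gys}
Let $\cK$ have filtrations $G^s$, $s\in T$. On $\cK\otimes\cT_1$, let $G^{(s,0)}_a=G^s_a\otimes\cT_1$, and let $G^{(s,1)}$ be $G^s\otimes\cT$ imposed only along $D$. Then
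\[
W(T)\otimes\cT\longrightarrow W(T\times\{0<1\})
\]
is an equivalence over any family of filtrations of $\cK$.
\end{lem}

\begin{proof}
By Lemma \ref{desc} it suffices to prove $W^s\otimes\cT\sim W^{(s,0)}$ for each $s$, and we use descending induction. An exponent $D$ will mean that conditions are imposed only along $D$. Cover the set of elements greater than $(s,0)$ by $T_{>s}\times\{0,1\}$ and $T_{\ge s}\times\{1\}$. Lemma \ref{desc} and the inductive hypothesis give
\[
H^{(s,0)}\sim\bs\big((H^s\otimes\cT)\oplus(\oW^s\otimes\cT)^D\to(H^s\otimes\cT)^D\big).
\]
We apply $\E_{(s,0)}$ and Lemma \ref{rec}. Write $[a,b]=\tH^s_b(G^s_a\cK)$, and define four towers by their terms of index $r$:
\begin{align*}
A&=[r,r]\otimes\cT_0+[r-1,r-1]\otimes\cT_1,& A'&=[r,r]\otimes\cT_0+[r,r-1]\otimes\cT_1,\\
A''&=[r,r]\otimes\cT_1,& A'''&=[r,r+1]\otimes\cT_0+[r,r]\otimes\cT_1 .
\end{align*}
The three terms of the formula for $H^{(s,0)}$ become $A'$, $A^D$ and $(A''')^D$. So we must show that
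\[
A\longrightarrow\fib\big(A'\to(A'''/A)|_D\big)
\]
is an equivalence. We have $A'''/A=A''/A\oplus N$ with $N=([r,r+1]/[r,r])\otimes\cT_0$, and $A''/A$ is supported on $D$. Moreover
\[
\fib(A'\to A''/A)\cong\fib(A'\oplus A\to A'')\cong A\oplus(A''/A')[-1].
\]
The target is therefore $A\oplus(A''/A')[-1]\oplus N|_D[-1]$, and $\theta=0$ on the last two summands.
\end{proof}

The lemma is applied through the following observation. Suppose that $\Lambda'=\Lambda\oplus\Z\epsilon$ and that $\epsilon$ acts trivially on $L$. The Koszul complex for $\Lambda'$ is then $K(L)\oplus K(L)\epsilon^*$. For a fixed filtration $M^s$, the filtrations attached to the sublattices $\Lambda_s\subset\Lambda$ and $\Lambda_s\oplus\Z\epsilon$ are respectively
\begin{equation}\label{kun}
G^s_a\oplus G^s_a\,\epsilon^*\qquad\text{and}\qquad G^s_a\oplus G^s_{a-1}\,\epsilon^* .
\end{equation}
The map of Lemma \ref{kos} sends the cup product of cochains pulled back from $\Lambda$ and from $\Z\epsilon$ to the tensor product of their images.

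\begin{proof}[Proof of Theorem \ref{t4} i)]
Use subsets of $I$ as indices. Take $D=Y_i$, with tower $\cT^{(i)}$, and let $\cK$ be the complex of $\Z$ for the union of the other components. By \eqref{kun}, the cup product identifies $\cK\otimes\cT^{(i)}_1$, filtered as in Lemma \ref{gys}, with the complex for $Y$. Induction gives $\cW\sim\bigotimes_i\cT^{(i)}$, which is $Rj_*\Z$ with its canonical filtration.
\end{proof}

\subsection{Blowing up inside one component}

\begin{prop}\label{blow}
Let $X$ be smooth and $Y$ a NCD. Let $Z\subsetneq Y_1$ be a connected closed submanifold which has normal crossings with $Y$ and lies in no other component. If $\pi:X'\to X$ is the blow-up of $Z$, then $\cW\to R\pi_*\cW'$ is an equivalence.
\end{prop}

\begin{proof}
Let $E=Y'_e$ be the exceptional divisor, $Y_1'$ the strict transform of $Y_1$, and $F=Y_1'\cap E$. We use as indices the subsets of $I=I_0\sqcup\{1\}$ and of $I\sqcup\{e\}$. The map $\phi$ is induced by $e\mapsto1$. For $K\subset I$, let $T'(K)$ be the set of $K'$ with $\phi(K')\supset K$. We claim that
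\begin{equation}\label{claim}
W^K\longrightarrow R\pi_*W(T'(K))
\end{equation}
is an equivalence over every family $\bb$ of subsets of $I_0$. The case $K=\emptyset$ is the proposition.

\smallskip
{\it First case: $K=K_0\cup\{1\}$ with $K_0\subset I_0$.} By Lemma \ref{desc}, $W(T'(K))$ is the homotopy limit of
\[
W^{K_0\cup\{1\}}\longrightarrow W^{K_0\cup\{1,e\}}\longleftarrow W^{K_0\cup\{e\}}
\]
on $X'$. We may restrict these towers to $Y_1'$, $F$ and $E$ respectively, and replace the source of \eqref{claim} by $C=W^K|Y_1$. Indeed, the kernels of these restrictions are constant towers, and they correspond under \eqref{claim} because $\pi$ is an isomorphism over $X-Y_1$.

Let $\cT$ be the tower of the divisor $E$. On $Y_1'$, consider the cup product $\pi^{-1}\cK\otimes\cT_1\to\cK'$. At a point of $F$, the map $\pi$ and the winding number around $E$ identify the local group with $\Lambda_x\oplus\Z\epsilon$, where $\epsilon=\epsilon_e-\epsilon_1$ acts trivially on $L$. Away from $F$, $\pi$ is a local isomorphism. By \eqref{kun}, the filtrations of Lemma \ref{gys} correspond to those of $\cK'$, and the cup product is a quasi-isomorphism on all the intersections which occur.

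So the first two restricted towers are equivalent to $\pi^{-1}C\otimes\cT|Y_1'$ and $\pi^{-1}C\otimes\cT|F$. Exchanging the roles of $Y_1'$ and $E$, the third is equivalent to $\pi^{-1}C\otimes\cT'|E$, where $\cT'$ is the tower of $Y_1'$. Here we use that $\pi$ is an isomorphism on local groups along $E-F$. By the projection formula and (b), it remains to compute with constant coefficients. Regard a complex as a tower which is zero for $r<0$ and constant for $r\ge0$.

Since $E-F$ is an affine space bundle over $Z$, the tower $R\pi_*(\cT'|E)$ is $(0,R\pi_*\Z_E,\Z_Z,\Z_Z,\dots)$. It is the sum of $\Z_Z$ and of a tower concentrated in index $0$, so $\pi^*:\Z_Z\to R\pi_*(\cT'|E)$ is an equivalence. We can thus replace the third tower by $C|Z$, and we are left with the map
\[
\Z_{Y_1}\longrightarrow\holim\big(R\pi_*(\cT|Y_1')\to R\pi_*(\cT|F)\leftarrow\Z_Z\big).
\]
The inclusion of $\cT_0\cong\Z$ in $\cT$ splits on graded pieces, and the quotient is the same on $Y_1'$ and on $F$. So by (c) we may replace $\cT$ by $\Z$. Finally, $Y_1'$ is the blow-up of $Y_1$ along $Z$. By the blow-up formula the triangle $\Z_{Y_1}\to R\pi_*\Z_{Y_1'}\oplus\Z_Z\to R\pi_*\Z_F$ is split. This proves \eqref{claim} in the first case.

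\smallskip
{\it Second case: $K\subset I_0$.} Letting $r$ tend to infinity in the first case shows that $\cK\to R\pi_*\cK'$ is a quasi-isomorphism on all intersections of the $G^b_{a_b}$, $b\subset I_0$. By descending induction on $K$ and Lemma \ref{desc}, the map $H^K\to R\pi_*H^K$ is an equivalence over $\bb\cup\{K\}$. As $K$ is the least element of $T'(K)$, applying $\E_K$ and Lemma \ref{rec} gives \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
First let $X$ be smooth, $Y$ a NCD, and $X'$ the blow-up of a connected submanifold $Z\subset Y$ having normal crossings with $Y$. Let $Y_s$ be the smallest closed stratum containing $Z$. If $Z=Y_s$ we apply Proposition \ref{tor}, and if $Y_s$ is a divisor we apply Proposition \ref{blow}. Otherwise let $X_1$ be the blow-up of $Y_s$, and $X_2$ the blow-up of the inverse image of $Z$ in $X_1$. The two propositions apply to these two maps. But $X_2$ is also the blow-up of $X'$ along the strict transform of $Y_s$, which is a closed stratum. So the assertion holds for $X'\to X$.

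For a general $f$, resolve $X$ by a subdivision \cite{KKMS}. Then eliminate the indeterminacy of the map to $X'$ by blow-ups of the above kind (Hironaka; see \cite[\S1.2--1.3]{AKMW}). This gives $g:X''\to X'$ such that $(fg)^*$ is an equivalence. In the same way there is $h$ such that $(gh)^*$ is an equivalence. After direct image to $X$, the map $g^*$ has a left and a right inverse modulo the ideal. Hence $g^*$ and $f^*$ are equivalences.

By (b) this remains true after tensoring with an abelian group and applying $R\Gamma$. By \eqref{dec} we get a filtered quasi-isomorphism on the d\'ecalage, hence an isomorphism on $E_2$ \cite[II, 1.3.4]{De}. For the last assertion, any two algebraic compactifications are dominated by a third, and any algebraic map extends to suitable compactifications.
\end{proof}

\section{Purity and comparison with the rational weight}

Here $X$ is smooth and $Y$ is a NCD. Until the last proof the coefficients are complex; by Lemma \ref{kos}, our construction commutes with this extension of scalars. We shift the perverse $t$-structure and the weights so that a variation of weight $w+|s|$ on $Y_s^*$, placed in degree $|s|$, is perverse of weight $w$. We use three known results.

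\smallskip
(H1) (\cite{Ka}, \cite[\S3, Theorem 3.27]{Sa}.) Let $\cN$ be an admissible variation on a stratum, with inclusion $j$. Up to shift, $j_!\cN$ and $Rj_*\cN$ underlie mixed Hodge modules. Their graded pieces are sums of intermediate extensions of polarizable variations on strata. Their iterated nearby and vanishing cycles at a point are summands of the limit mixed Hodge structure; for $Rj_*$ there is a twist $(-1)$ for each unipotent vanishing cycle along the boundary. If $\cN$ is pure, $j_{!*}\cN$ is the lowest step of $Rj_*\cN$ and the highest quotient of $j_!\cN$.

\smallskip
(H2) (\cite[Theorem 7.25]{Sc}.) A polarizable integral variation on a Zariski open subset of a compact complex manifold has semisimple monodromy.

\smallskip
(H3) (\cite{KNU}.) The filtrations $M^s$ of $L$, for $s$ in a chain, admit a simultaneous splitting.

\subsection{Dilations}

We measure weights by a local endomorphism, a device which goes back to Looijenga \cite{Lo}. Fix an integer $\ell>1$ congruent to $1$ modulo the orders of all local monodromy eigenvalues. In each stratum $Y_t^*$ choose a point $x$ and a small transversal polydisc $\Delta$. Let $\mu:\Delta\to\Delta$ raise each coordinate to the power $\ell$.

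Let $\Phi$ act by $\ell^{(p+q)/2}$ on the piece $I^{p,q}$ of Deligne's bigrading of the limit mixed Hodge structure on $L$. It preserves the $M^s$, and $\Phi T_i^\ell=T_i\Phi$. So it defines an isomorphism $\mu^*\cL\to\cL$ on $\Delta\cap U$. By \eqref{fun}, every complex $A$ built from $\cK$ and its filtrations gets a morphism $\mu^*A|_\Delta\to A|_\Delta$, its {\it dilation}. All our natural maps commute with dilations.

On complexes with these monodromy eigenvalues, $\mu^*$ commutes with direct images from strata, because $1+T_i+\dots+T_i^{\ell-1}$ is invertible. Hence it is $t$-exact and preserves intermediate extensions.

Call a perverse sheaf with dilations {\it pure of weight $w$} if it is semisimple and, for each $t$, the dilation has the single eigenvalue $\ell^{(w+|t|)/2}$ on the stalk at $x$ of the summand with strict support $Y_t$. Call a complex pure of weight $w$ if it is isomorphic to the sum of its shifted perverse cohomology sheaves ${}^pH^i$, and these are pure of weight $w+i$. This isomorphism need not respect dilations.

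Stable subquotients of a pure sheaf are pure of the same weight, and a non-zero sheaf has at most one weight. So maps between different weights which commute with dilations are zero. Also, a perverse sheaf has at most one finite stable filtration with $\Gr_w$ pure of weight $w$.

The filtrations in (H1) have this property. Their graded pieces are semisimple by (H2). On iterated nearby and vanishing cycles, the dilation is the operator $\Phi$ of the mixed Hodge structure in (H1), times a unipotent polynomial in the monodromy. Indeed, for $Rj_*$ each vanishing cycle contributes $1+T_i+\dots+T_i^{\ell-1}$, which accounts for the twist. So the dilation preserves the filtration and has the required eigenvalues.

\begin{lem}\label{min}
Let $C$ be a tower with dilations, zero for small $r$ and constant for large $r$, with $\Gr_rC$ pure of weight $r$. Then $C\cong C'\oplus N$, where all maps ${}^pH^iC'_r\to{}^pH^iC_\infty$ are injective, and $N$ is a finite sum of shifted simple perverse sheaves, each placed in a single index $r$.
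\end{lem}

\begin{proof}
The spectral sequence of perverse cohomology degenerates at $E_2$, by weights. If $d_1\neq0$, there are a shifted simple sheaf $A$ and maps
\[
A\to\Gr_rC[-1]\to\Gr_{r-1}C\to A
\]
whose composite is invertible. Place $A$ in index $r-1$ alone. Morphisms from this tower to $C$ are maps $A\to\Gr_rC[-1]$, and morphisms from $C$ to it are maps $\Gr_{r-1}C\to A$. So it splits off, without changing $E_2$. After finitely many such steps the spectral sequence degenerates at $E_1$.
\end{proof}

\subsection{Purity of the graded pieces}

Consider the complexes $\cF$ obtained from $\cK$ by applying, for each $b$ in a chain $\bb$, one of the operations
\[
G^b_a,\qquad \Gr^{G^b}_a,\qquad M^b_{a'}\Gr_a^{G^b}.
\]
Here $M^b_{a'}$ selects the cochains with values in $M^b_{a'}$ along $Y_b$. Our constructions are extended to graded pieces by taking cones.

\begin{prop}\label{pure}
If $\bb$ lies strictly below $s$, then $\Gr_r\oW^s(\cF)$ is pure of weight $r$.
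\end{prop}

\begin{proof}
We use descending induction on $s$. By repeated use of \eqref{gr}, the inductive hypothesis shows that $\Gr_r\tH^s=\Gr_rH^s$ is pure of weight $r$, even when the chain of operations ends at $s$. We drop the exponent $s$. By \eqref{diag} there is a triangle
\[
\Gr_rH(G_{r-1}\cF)\longrightarrow\Gr_r\oW(\cF)\longrightarrow\tH_r(\Gr^G_r\cF).
\]

\smallskip
{\it 1) The triangle splits.} The natural map $\Gr_rH(G_{r-1}\cF)\to\Gr_rH(G_r\cF)$ factors through $\Gr_r\oW(\cF)$. Its source, target and cone are pure of weight $r$. So it is injective on perverse cohomology, and by semisimplicity it has a left inverse. It remains to prove that $\tH_r(\Gr_r^G\cF)$ is pure of weight $r$.

\smallskip
{\it 2) Restriction to the open stratum.} Put $\cF_q=M_{r-q}\Gr^G_r\cF$, so that $\cF_0=\Gr^G_r\cF$. Let $j$ be the inclusion of $Y_s^*$ and $\cN_q=j^*\cF_q$. By Lemma \ref{push}, $\cF_q=Rj_*\cN_q$.

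We compute $\cN_q$ by Lemma \ref{kos}. On a generalized eigenspace where some $T_i-1$ is invertible, contraction with $\epsilon_i$ followed by $(T_i-1)^{-1}$ preserves every $P^b_a$. So only the unipotent part contributes. There $T_i-1$ lowers $M^b$ by $2$ for $i\in I_b$. Hence $G^b=P^b$, and the differential vanishes on $\Gr^G$. By (H3), $\mathcal H^q\cN_0$ is a subquotient variation of a sum of copies of $\Gr^M_{r-q}L(-q)$. It is therefore polarizable of weight $r+q$, and its dilations come from its own operators $\Phi$. The same computation shows that $\cN_q$ has no cohomology below degree $q$, and that $\mathcal H^{q'}\cN_q=\mathcal H^{q'}\cN_0$ for $q'\ge q$.

\smallskip
{\it 3) Extension to the boundary.} By locality $\tH_a(\cF_q)\cong j_!\cN_q$ for small $a$, since at a boundary point it is the cochain complex of a cone relative to its contractible base. Let $C$ be the quotient of the tower $\tH(\cF_q)$ by this constant term, and write $C\cong C'\oplus N$ by Lemma \ref{min}. Since $N_\infty=0$,
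\[
\tH_r(\cF_q)\cong A_q\oplus N_r,\qquad A_q=\fib(Rj_*\cN_q\to C_\infty/C'_r).
\]
Let $\cN={}^pH^i\cN_q$ and $\cN^+={}^pH^{i+1}\cN_q$, of weights $r+i$ and $r+i+1$. There is an exact sequence
\[
0\to Rj_*\cN/j_{!*}\cN\to{}^pH^iC_\infty\to\ker(j_!\cN^+\to j_{!*}\cN^+)\to0 .
\]
By (H1), the first term has weights $>r+i$ and the last has weights $\le r+i$. On the other hand ${}^pH^iC'_r$ is the image of ${}^pH^iC_r$ in the middle term. It has weights $\le r+i$, and the quotient has weights $>r+i$. So the first term maps isomorphically onto ${}^pH^i(C_\infty/C'_r)$. We get ${}^pH^iA_q=j_{!*}\cN$.

The lowest perverse cohomology of $A_q$ thus gives a map
\[
(j_{!*}\mathcal H^q\cN_0)[-q]\to A_q\to\tH_r(\cF_q)\to\tH_r(\cF_0)\to A_0 .
\]
The sum of these maps over $q$ is an isomorphism on $Y_s^*$, hence on all perverse cohomology sheaves. So $A_0$ is a sum of shifted intermediate extensions, which are semisimple by (H2).

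Finally we check the weights of $\tH_r(\cF_0)=A_0\oplus N_r$. The image of its ${}^pH^i$ in ${}^pH^i\cF_0$ is $j_{!*}{}^pH^i\cN_0$, of weight $r+i$. The kernel is ${}^pH^iN_r$, which dies in index $r+1$. It is therefore a quotient of ${}^pH^{i-1}\Gr_{r+1}C$, and also has weight $r+i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Proposition \ref{pure}, with $s=0$ and $\cF=\cK$, shows that the complexification of $\Gr^{\cW}_r$ is pure of weight $r$. The splitting into perverse cohomology, semisimplicity, and the degeneration at $E_2$ of the perverse spectral sequence all descend to $\Q$. This gives i). The proof of Lemma \ref{min} then applies over $\Q$ and gives $\cW\otimes\Q\cong C'\oplus N$.

Since $Rj_*\cL_\Q$ is perverse, $C'$ is a filtration of it by perverse subsheaves. These are the images of the ${}^pH^0\cW_r$. After complexification they are therefore stable under dilations, with $\Gr_r$ pure of weight $r$. By uniqueness, $C'$ is the filtration of (H1). This proves ii). The last assertion follows, since $N$ contributes nothing to $E_2$ and the rational weight spectral sequence degenerates there.
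\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki, J. W{\l}odarczyk, Torification and factorization of birational maps, J. Amer. Math. Soc. 15 (2002).
\bibitem{Bo} M. Bondarko, Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes, J. K-Theory 6 (2010).
\bibitem{BI} M. Bondarko, M. Ivanov, On Chow weight structures for $cdh$-motives with integral coefficients, arXiv:1506.00631.
\bibitem{CK} E. Cattani, A. Kaplan, Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure, Invent. Math. 67 (1982).
\bibitem{CG} J. Cirici, F. Guill\'en, Weight filtration on the cohomology of complex analytic spaces, arXiv:1403.6805.
\bibitem{De} P. Deligne, Th\'eorie de Hodge II, III, Publ. Math. IH\'ES 40 (1971), 44 (1974).
\bibitem{EZ} F. El Zein, Deligne-Hodge-DeRham theory with coefficients, arXiv:math/0702083.
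\bibitem{GS} H. Gillet, C. Soul\'e, Descent, motives and $K$-theory, J. reine angew. Math. 478 (1996).
\bibitem{GN} F. Guill\'en, V. Navarro Aznar, Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses, Publ. Math. IH\'ES 95 (2002).
\bibitem{Ka} M. Kashiwara, A study of variation of mixed Hodge structure, Publ. RIMS 22 (1986).
\bibitem{KK} M. Kashiwara, T. Kawai, Hodge structure and holonomic systems, Proc. Japan Acad. Ser. A 62 (1986).
\bibitem{KNU} K. Kato, C. Nakayama, S. Usui, SL(2)-orbit theorem for degeneration of mixed Hodge structure, J. Algebraic Geom. 17 (2008).
\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, Toroidal embeddings I, Lecture Notes in Math. 339 (1973).
\bibitem{Le} L.-C. Lef\`evre, Deformations of representations of fundamental groups of complex varieties, arXiv:1912.04787.
\bibitem{Lo} E. Looijenga, $L^2$-cohomology of locally symmetric varieties, Compositio Math. 67 (1988).
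\bibitem{RT} R. Ruimy, S. Tubach, Nori motives (and mixed Hodge modules) with integral coefficients, arXiv:2407.01462.
\bibitem{Sa} M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990).
\bibitem{Sc} W. Schmid, Variation of Hodge structure: the singularities of the period mapping, Invent. Math. 22 (1973).
\bibitem{Wi} J. Wildeshaus, Chow motives without projectivity, Compositio Math. 145 (2009).
\end{thebibliography}

\end{document}
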